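# Expected window mean-payoff is an optimal stopping problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bordais, Guha and Raskin proved that the optimal expected fixed window mean-payoff of a Markov decision process (MDP) can be computed in time polynomial in the size of the MDP and the window length. We give a short proof from first principles, using one recurrence and one linear program. It needs no end components, no results on window games and no theory of mean-payoff MDPs. We then reprove their companion theorems on bounded windows, game hardness and direct windows.

## 1. The theorem

An MDP $\Gamma$ has a set $S$ of $n$ states, finite nonempty action sets $A(s)$, and rational transition probabilities $P(s,a,t)$. A triple $(s,a,t)$ of positive probability is an *edge*, and $t$ is then a *successor* of $(s,a)$. Edges have rational weights $w(s,a,t)$. After scaling and shifting, the weights are integers in $[0,W]$. The binary size of the input is $|\Gamma|$.

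Strategies may use history and randomness. A strategy *guarantees* a property if the property holds on every play consistent with it, that is, even when an opponent chooses the successors.

For a play with states $s_0,s_1,\dots$ and weights $w_0,w_1,\dots$, and a window length $\ell\ge1$, put
$$
M_i=\max_{1\le k\le \ell}\frac{w_i+\dots+w_{i+k-1}}{k},\qquad
F_\ell=\liminf_{i} M_i,\qquad D_\ell=\inf_i M_i,\qquad B=\sup_\ell F_\ell .
$$
The payoffs $F_\ell$, $D_\ell$ and $B$ are the *fixed*, *direct fixed* and *bounded* window mean-payoffs of [1]. The numbers $M_i$, $F_\ell$ and $D_\ell$ lie in the finite set
$$
\Lambda=\{j/q:\ 1\le q\le \ell,\ 0\le j\le qW\}.
$$

The *value* of a payoff at $s$ is the supremum, over strategies, of its expectation from $s$. Let $g_\ell(s)$ be the largest $\lambda\in\Lambda$ such that some strategy guarantees $D_\ell\ge\lambda$ from $s$. For $g:S\to\mathbb Q$, let $L(g)$ be the linear system
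$$
x(s)\ge g(s),\qquad x(s)\ge\sum_t P(s,a,t)\,x(t)\qquad (s\in S,\ a\in A(s)).
$$

**Theorem 1 (main theorem).** *The value of $F_\ell$ is the least solution of $L(g_\ell)$. This value, and an optimal deterministic strategy with $\ell$ memory states, can be computed in time polynomial in $|\Gamma|$ and $\ell$.*

## 2. Earlier proofs and what is new

The polynomial bound is due to Bordais, Guha and Raskin [1], with memory $n\ell$. Their proof has four stages.

1. Decompose the MDP into maximal end components, in which almost every play ends.
2. Turn each component into a two-player game. Apply the algorithm and the finite-memory determinacy theorem of Chatterjee, Doyen, Randour and Raskin [2].
3. Identify the value of each component with its best game value.
4. Rewrite the weights and solve a mean-payoff MDP. Memoryless optimality for such MDPs is used to justify this reduction.

Brihaye, Delgrange, Oualhadj and Randour [3] treat threshold probabilities, and Gaba and Guha [4] treat expectation under additional guarantees. Both works use end components and window games. Doyen, Gaba and Guha [5, 6] treat stochastic games and obtain memory $\ell$. They reduce expectation to almost-sure winning through value classes, and almost-sure winning to the games of [2].

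The complexity and memory bounds are therefore known. The contribution here is a simpler proof, together with the formula $L(g_\ell)$. It rests on two observations.

- **The set of states visited infinitely often is almost surely a certificate for the payoff of the play.** The certificate is checked by an $\ell$-step recurrence, so the opponent is only ever needed for $\ell$ moves.
- **Fatou's lemma then turns the problem into optimal stopping.** Stopping at $s$ pays $g_\ell(s)$.

Stages 1, 3 and 4 give way to a single stopping lemma. The results imported in stage 2 are replaced by two telescoping sums. Beyond elementary probability, the proof of Theorem 1 imports only the fact that linear programs can be solved in polynomial time.

Several ingredients are borrowed ideas, all proved below. The recurrence and deletion loop are variants of those in [2]. That chance imitates an opponent with positive probability is used in [1, 3, 5]. The system $L(g)$ is the classical least excessive majorant of optimal stopping and gambling theory [7]. See [8, 9] for related work on liminf payoffs.

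## 3. Proof of the main theorem

### 3.1 One recurrence

Fix $\lambda\in\Lambda$ and $U\subseteq S$. Let $A_U(s)$ be the set of actions at $s$ whose successors all lie in $U$. With $z^+=\max(z,0)$ and $\max\emptyset=-\infty$, define
$$
c_0(s)=-\infty,\qquad
c_k(s)=\max_{a\in A_U(s)}\ \min_{t:\,P(s,a,t)>0}\big[\,w(s,a,t)-\lambda+c_{k-1}(t)^+\big]. \tag{1}
$$
Call $U$ *$\lambda$-stable* if $c_\ell\ge0$ on $U$.

**Lemma 2.**

(a) *If $U$ is $\lambda$-stable, there is a deterministic strategy with $\ell$ memory states that, from any state of $U$, stays in $U$ and guarantees $D_\ell\ge\lambda$.*

(b) *If $c_\ell(s_0)<0$, the opponent can force that $M_0<\lambda$ or that one of $s_1,\dots,s_\ell$ is outside $U$.*

*Proof.* (a) Store a counter $k\in\{0,\dots,\ell-1\}$, initially $0$. In state $s$, do the following:

> If $c_k(s)<0$, *reset* $k$ to $\ell$. Play an action attaining the maximum in $c_k(s)$. Decrease $k$ by one.

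By induction, the play stays in $U$, and the entry $z_i=c_k(s_i)$ used to choose the action at time $i$ is nonnegative. By (1),
$$
w_i-\lambda\ \ge\ \begin{cases} z_i &\text{if there is a reset at time } i+1,\\ z_i-z_{i+1}&\text{otherwise.}\end{cases}
$$
Since $c_0=-\infty$, the first reset after time $i$ occurs at a time $i+h$ with $1\le h\le\ell$. Summing gives $w_i+\dots+w_{i+h-1}-h\lambda\ge z_i\ge0$. Hence $M_i\ge\lambda$ for every $i$.

(b) At time $i<\ell$, if the action played is outside $A_U(s_i)$, the opponent leaves $U$. Otherwise he picks a successor minimizing the bracket in (1) for $k=\ell-i$. If he never leaves $U$, the numbers $z_i=c_{\ell-i}(s_i)$ satisfy $w_i-\lambda\le z_i-z_{i+1}^+$ for $i<\ell$. Summing gives $w_0+\dots+w_{h-1}-h\lambda\le z_0<0$ for all $1\le h\le\ell$. ∎

**Computing $g_\ell$.** Start with $U=S$. Evaluate (1), delete from $U$ the states with $c_\ell<0$, and repeat. The entries $c_k$ are monotone in $U$, so no member of a $\lambda$-stable set is ever deleted. After at most $n$ rounds of deletion we have the largest $\lambda$-stable set $U_\lambda$. Moreover,
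$$
U_\lambda=\{s: g_\ell(s)\ge\lambda\}. \tag{2}
$$
Lemma 2(a) gives the inclusion $\subseteq$. Conversely, if a strategy guarantees $D_\ell\ge\lambda$ from $s$, then the set of all states occurring on its plays is $\lambda$-stable by Lemma 2(b).

For each $q\le\ell$, binary search finds the largest $j$ with $s\in U_{j/q}$. The largest of these fractions is $g_\ell(s)$. Every finite entry of (1) is a multiple of $1/q$ of absolute value at most $\ell W$, so the time is polynomial in $|\Gamma|$ and $\ell$.

### 3.2 The recurrent states form a stable set

**Lemma 3.** *Under every strategy, $F_\ell\le\liminf_i g_\ell(s_i)$ almost surely.*

*Proof.* Let $I$ be the set of states visited infinitely often. By (2), it suffices to show that $I$ is almost surely $F_\ell$-stable. There are finitely many pairs $(\lambda,U)$. So fix one for which $U$ is not $\lambda$-stable. We show that the event $\{F_\ell=\lambda,\ I=U\}$ is null.

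Choose $s\in U$ with $c_\ell(s)<0$. Call a visit to $s$ at time $i$ *bad* if $M_i<\lambda$ or one of $s_{i+1},\dots,s_{i+\ell}$ is outside $U$. On our event there are infinitely many visits to $s$. Only finitely many are bad, because eventually $s_i\in I$ and, $\Lambda$ being finite, $M_i\ge F_\ell$.

Let $p$ be the least positive transition probability. Given any history ending in $s$, chance imitates the opponent of Lemma 2(b), making the visit bad, with probability at least $p^\ell$. From a time $N$ on, examine successive visits to $s$, waiting at least $\ell$ steps after each one examined. The probability that the first $j$ of these exist and none is bad is at most $(1-p^\ell)^j$. Letting $j\to\infty$ and taking a union over $N$ shows that the event is null. ∎

### 3.3 Optimal stopping

**Lemma 4.** *Let $f$ be a bounded measurable payoff that is unchanged by deleting a finite prefix. Let $v$ be its value, and let $g:S\to\mathbb Q$. Assume:*

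- **(A)** *From each $s$, some strategy stays in $\{t:g(t)\ge g(s)\}$ and guarantees $f\ge g(s)$.*
- **(B)** *From every state and under every strategy, $f\le\liminf_i g(s_i)$ almost surely.*

*Then $v$ is the least solution of $L(g)$. It is optimal to follow a suitable deterministic memoryless strategy until $Z=\{s:v(s)=g(s)\}$ is reached, and then switch to the strategy in (A). After the switch, the play stays in $Z$ and $g$ is constant. Given $g$, both $v$ and the memoryless strategy are computable in polynomial time.*

*Proof.* **The value.** By (A), $v\ge g$. Playing $a$ and then playing nearly optimally shows that $v(s)\ge\sum_tP(s,a,t)v(t)$. Thus $v$ solves $L(g)$.

If $x$ is any solution, then $\mathbb E\,x(s_i)$ is nonincreasing under every strategy. By (B) and Fatou's lemma,
$$
\mathbb E f\ \le\ \mathbb E\liminf_i x(s_i)\ \le\ \liminf_i\mathbb E\,x(s_i)\ \le\ x(s_0).
$$
So $v$ is the least solution. It is found by the linear program that minimizes $\sum_s x(s)$ subject to $L(g)$.

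**The strategy.** Call $a\in A(s)$ *tight* if $v(s)=\sum_tP(s,a,t)v(t)$. Let $R$ be the set of states from which no path using tight actions reaches $Z$. On $R$ we have $v>g$, and tight actions have all their successors in $R$. Hence $v-\varepsilon\mathbf 1_R$ still solves $L(g)$ for small $\varepsilon>0$. Minimality gives $R=\emptyset$.

At each state outside $Z$, play the first action of a shortest tight path to $Z$. From any state, $Z$ is then reached within $n$ steps with probability at least $p^n$. So the hitting time $\theta$ is almost surely finite. Tightness gives $\mathbb E\,v(s_{\min(i,\theta)})=v(s_0)$ for all $i$. Letting $i\to\infty$ gives $\mathbb E\,g(s_\theta)=v(s_0)$. Switching to (A) at time $\theta$ is therefore optimal.

Finally, suppose $v(s)=g(s)=\lambda$ and every successor $t$ of $(s,a)$ has $g(t)\ge\lambda$. Then $v(t)\ge g(t)\ge\lambda$ for each successor, while the average of $v(t)$ is at most $\lambda$. So $v(t)=g(t)=\lambda$ for each successor. ∎

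**Proof of Theorem 1.** Apply Lemma 4 with $f=F_\ell$ and $g=g_\ell$, computed in §3.1. Condition (A) is Lemma 2(a) for the sets (2), since $F_\ell\ge D_\ell$. Condition (B) is Lemma 3. The current state shows whether the switch has happened and which threshold is in use. The only memory needed is the counter. ∎

The end-component formula of [1] is now a corollary: **if $\Gamma$ is strongly connected, the value is $\max_s g(s)$ everywhere.** Indeed, all successors of a state minimizing $v$ also minimize $v$, so $v$ is constant. The least constant solution of $L(g)$ is $\max_s g(s)$.

## 4. Bounded windows

Let $m(s)$ be the value of the ordinary mean-payoff game on $\Gamma$. This is the largest lower bound on $\liminf_k (w_0+\dots+w_{k-1})/k$ that can be guaranteed from $s$. Write $v_\ell$ and $v_B$ for the values of $F_\ell$ and $B$.

**Theorem 5.** *The value $v_B$ is the least solution of $L(m)$, and a deterministic memoryless strategy attains it. Comparing $v_B(s)$ with a rational threshold is in $\mathrm{NP}\cap\mathrm{coNP}$. Moreover, $v_B-nW/\ell\le v_\ell\le v_B$, so $v_B=\sup_\ell v_\ell$.*

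Apart from the formula $L(m)$ and the explicit rate, these statements are from [1]. The proof there cites positional determinacy of mean-payoff games [10]. We include the standard discounting argument for it (compare [11]).

*Proof.* **Certificates.** Consider a choice of an action $\sigma(s)$ for each state and a successor $\tau(s,a)$ for each state-action pair. The *$\sigma$-edges* are the edges $(s,\sigma(s),t)$, and the *$\tau$-edges* are the edges $(s,a,\tau(s,a))$. For $\mu:S\to[0,W]$, give an edge $(s,a,t)$ the *reduced weight* $w(s,a,t)-\mu(s)$. Call $(\mu,\sigma,\tau)$ a *certificate* if:

- $\mu$ never decreases along $\sigma$-edges, and every cycle of $\sigma$-edges has reduced weight at least $0$;
- $\mu$ never increases along $\tau$-edges, and every cycle of $\tau$-edges has reduced weight at most $0$.

A certificate exists. For $0<\beta<1$, the contraction principle gives $x_\beta\in[0,W]^S$ with
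$$
x_\beta(s)=\max_a\min_{t:\,P(s,a,t)>0}\big[(1-\beta)w(s,a,t)+\beta x_\beta(t)\big].
$$
Let $\sigma$ and $\tau$ select maximizers and minimizers. On $\sigma$-edges, $x_\beta(s)\le(1-\beta)w+\beta x_\beta(t)$. Summing around a cycle and dividing by $1-\beta$ gives $\sum(w-x_\beta(s))\ge0$. The reverse inequalities hold for $\tau$-edges. Let $\beta\to1$ along a sequence on which $(\sigma,\tau)$ is constant and $x_\beta$ converges. The limit $\mu$ gives a certificate.

Deleting cycles from a path leaves fewer than $n$ edges. So, for any certificate,
$$
\begin{aligned}
w_0+\dots+w_{k-1}&\ge k\mu(s_0)-nW&&\text{on paths of $\sigma$-edges},\\
w_0+\dots+w_{k-1}&\le k\mu(s_0)+nW&&\text{on paths of $\tau$-edges}.
\end{aligned}\tag{3}
$$
Thus $\mu=m$. Following both $\sigma$ and $\tau$ shows that $m(s)$ is the mean of a simple cycle, so its denominator is at most $n$.

**Applying Lemma 4 to $(B,m)$.** Under $\sigma$, the function $m$ never decreases, and (3) gives $D_\ell\ge m(s_0)-nW/\ell$ for every $\ell$. This proves (A).

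For (B), play a strategy guaranteeing $D_\ell\ge g_\ell(s)$ against $\tau$. The play splits into consecutive windows of mean at least $g_\ell(s)$, so (3) gives $g_\ell(s)\le m(s)$. Lemma 3, applied for every $\ell$, now gives (B).

The optimal strategy of Lemma 4 is memoryless, since it plays $\sigma$ on $Z$. It achieves $F_\ell\ge m(s_\theta)-nW/\ell$, which gives $v_\ell\ge v_B-nW/\ell$. Clearly $v_\ell\le v_B$.

**Complexity.** Guess a certificate with denominators at most $n$, check it by Bellman–Ford, and solve $L(m)$. This determines $v_B$ exactly, so it certifies either answer. ∎

**Remarks.**

1. The step from $m$ to $v_B$ takes deterministic polynomial time. For a Markov chain, $m(s)$ is the least mean of a cycle reachable from $s$, which is computable in polynomial time [12]. In general, $m$ is found by polynomially many threshold queries to mean-payoff games. Those queries are in $\mathrm{UP}\cap\mathrm{coUP}$ [13], so our problem is too.

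2. The direct bounded payoff $\sup_\ell D_\ell$ equals $B$. Clearly it is at most $B$. If $\lambda<F_\ell$, a tail of the play splits into windows of mean at least $F_\ell$. Hence every position starts some window of mean at least $\lambda$, and all but finitely many start one of length at most $\ell$. So $D_{\ell'}\ge\lambda$ for some $\ell'$.

## 5. Hardness from games

**Theorem 6 ([1]).** *The threshold problem for direct fixed window games reduces in polynomial time to that for $v_\ell$. The threshold problem for mean-payoff games reduces in polynomial time to that for $v_B$.*

*Proof.* We use the reset idea of [1]. Regard the game as an MDP $\Gamma$ with initial state $u$. A maximizer's vertex has one deterministic action per edge. An opponent's vertex has a single action, which picks an edge uniformly. The two game values are $g_\ell(u)$ and $m(u)$.

Form $\Gamma'$ by adding a state $\rho$ with a single edge to $u$. Every old action now goes to $\rho$ with probability $1/2$ and otherwise acts as before. New edges have weight $\ell W$ in the first reduction and $(n+1)W$ in the second.

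Under every strategy, $u$ is almost surely visited infinitely often. By (A) and (B), the two values at $u$ in $\Gamma'$ are therefore its game values $g'_\ell(u)$ and $m'(u)$. Only the opponent has gained moves, so these are at most $g_\ell(u)$ and $m(u)$. It remains to prove the reverse inequalities.

For windows, restart an optimal game strategy after each visit to $\rho$. A block of $\ell$ edges containing a new edge has mean at least $W$. Every other such block occurs in a play of the old strategy. So $g'_\ell(u)\ge g_\ell(u)$.

For mean-payoff, keep playing $\sigma$ from §4. A reachable simple cycle either contains a new edge and has mean at least $W$, or was already reachable under $\sigma$ and has mean at least $m(u)$. So $m'(u)\ge m(u)$. ∎

## 6. Direct fixed windows

**Theorem 7 ([1]).** *The value of $D_\ell$ is computable in time polynomial in $|\Gamma|$, $\ell$ and $(W+1)^\ell$. Deciding whether it is at least a given rational is PSPACE-hard, even when $\ell$ is unary.*

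*Proof of the upper bound.* We use the product of [1], whose size is written there with $W$ in place of $W+1$. Add to the state the last $\ell-1$ weights (fewer at the start), and the minimum $d$ of $W$ and all the $M_i$ determined so far. Give edges leaving this state weight $d$. Plays and strategies correspond to those of $\Gamma$, and $d$ eventually equals $D_\ell$. So $D_\ell$ is the payoff $F_1$ of the product, and Theorem 1 applies. ∎

For hardness, [1] reduces from a problem of Haase and Kiefer [14]. They in turn reduce from quantified subset sum, using rare early termination and error estimates. We keep their idea of early termination but reduce directly, and an exact identity replaces the estimates.

*Proof of hardness.* Given natural numbers $b_1,\dots,b_r,T$ in binary, it is PSPACE-complete [15, Lemma 4] to decide whether
$$
\exists x_1\in\{0,1\}\ \forall x_2\in\{0,1\}\ \exists x_3\in\{0,1\}\cdots:\quad \sum_{i=1}^r x_ib_i=T.
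$$
Put $y_i=x_ib_i$, $Y=\sum_i y_i$, $\ell=2r+1$ and $\varepsilon=1/(2^{r+1}\ell)$. We use signed rational weights, which can be normalized in polynomial time.

The MDP begins with an edge of weight $-T$, followed by rounds $i=1,\dots,r$ of two steps each.

1. The bit $x_i$ is chosen by the controller if it is existential, and by a fair coin otherwise. An edge of weight $y_i$ leads to the state $(i,x_i)$.
2. A fair coin either continues along an edge of weight $0$, or *aborts* along an edge of weight $T$. An abort leads to a sink whose loop has weight $-2^i\varepsilon y_i$.

Continuing from round $r$ leads to a sink with loop weight $0$. The MDP has $O(r)$ states.

Only the first edge and the sink loops can have negative weight. Hence $D_\ell$ is the minimum of $M_0$ and the final loop weight.

- After an abort in round $i$, we have $M_0\ge0$, so $D_\ell=-2^i\varepsilon y_i$.
- Without an abort, $M_0\ge0$ if $Y\ge T$, and $M_0=(Y-T)/\ell$ otherwise. So $D_\ell=\min(0,Y-T)/\ell$.

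Fix a strategy, and let $\mathbb E'$ denote expectation conditional on no abort. The abort coins are fair whatever the history. So an abort in round $i$ has probability $2^{-i}$, and given this abort, $y_i$ has the same law as under $\mathbb E'$. Therefore
$$
\mathbb E D_\ell
=\mathbb E'\Big[-\varepsilon Y+\frac{2^{-r}}{\ell}\min(0,Y-T)\Big]
=-\varepsilon\big(T+\mathbb E'|Y-T|\big).
$$
If the formula is true, the controller can force $Y=T$, and the value is $-\varepsilon T$. If it is false, the coins imitate a winning strategy of the universal player with probability at least $2^{-r}$. The value is then at most $-\varepsilon(T+2^{-r})$. So the value is at least $-\varepsilon T$ exactly when the formula is true. ∎

We have not revisited two side topics of [1]: its specialized algorithms for $D_\ell$ in Markov chains, and the alternative objective in its conclusion.

## References

1. B. Bordais, S. Guha, J.-F. Raskin. Expected window mean-payoff. arXiv:1812.09298; FSTTCS 2019, LIPIcs 150, 32:1–32:15.
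2. K. Chatterjee, L. Doyen, M. Randour, J.-F. Raskin. Looking at mean-payoff and total-payoff through windows. *Inf. Comput.* 242 (2015), 25–52.
3. T. Brihaye, F. Delgrange, Y. Oualhadj, M. Randour. Life is random, time is not: Markov decision processes with window objectives. *Log. Methods Comput. Sci.* 16(4) (2020).
4. P. Gaba, S. Guha. Optimising expectation with guarantees for window mean payoff in Markov decision processes. AAMAS 2025; arXiv:2501.05384.
5. L. Doyen, P. Gaba, S. Guha. Stochastic window mean-payoff games. *Log. Methods Comput. Sci.* 21(2) (2025).
6. L. Doyen, P. Gaba, S. Guha. Expectation in stochastic games with prefix-independent objectives. CONCUR 2025; arXiv:2405.18048.
7. L. E. Dubins, L. J. Savage. *How to Gamble If You Must.* McGraw-Hill, 1965.
8. W. D. Sudderth. Gambling problems with a limit inferior payoff. *Math. Oper. Res.* 8(2) (1983).
9. K. Chatterjee, T. A. Henzinger. Probabilistic systems with limsup and liminf objectives. arXiv:0809.1465.
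10. A. Ehrenfeucht, J. Mycielski. Positional strategies for mean payoff games. *Int. J. Game Theory* 8 (1979), 109–113.
11. U. Zwick, M. Paterson. The complexity of mean payoff games on graphs. *Theoret. Comput. Sci.* 158 (1996), 343–359.
12. R. M. Karp. A characterization of the minimum cycle mean in a digraph. *Discrete Math.* 23 (1978), 309–311.
13. M. Jurdziński. Deciding the winner in parity games is in UP ∩ co-UP. *Inf. Process. Lett.* 68 (1998), 119–124.
14. C. Haase, S. Kiefer. The odds of staying on budget. ICALP 2015; arXiv:1409.8228.
15. S. Travers. The complexity of membership problems for circuits over sets of integers. *Theoret. Comput. Sci.* 369 (2006), 211–229.
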